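\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Rigidity and classification of conformal deformations that preserve the Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a homeomorphism between two annularly connected doubling metric measure spaces supporting a $p$-Poincar\'e inequality is quasim\"obius whenever it quasi-preserves the $p$-modulus. Neither Ahlfors regularity nor any relation between $p$ and the dimension is assumed. As a consequence, we give necessary and sufficient conditions on a density under which the associated $p$-energy preserving sphericalization is again a space of this kind. The density need not be radial or satisfy a Harnack condition. An example shows that annular connectivity cannot be omitted from the rigidity theorem.
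\end{abstract}

\tableofcontents

\section{Introduction}

A conformal change of metric and measure can turn a boundary value problem on an unbounded space into one on a bounded space. The model is the inverse stereographic projection. Its analogues in metric spaces, known as \emph{sphericalizations}, go back to Bonk and Kleiner~\cite{BK1} and to Balogh and Buckley~\cite{BaBu}. Such a change is useful in potential theory when it leaves the $p$-energy unchanged and the new space again has a doubling measure and a $p$-Poincar\'e inequality.

The last two properties were established for particular densities in~\cite{BBL,DL,GKS,LS}. Korte, Rogovin, Shanmugalingam and Takala~\cite{KRST} treated general radial densities on uniform spaces. They gave three sufficient conditions, studied their sharpness, and applied the result to the Dirichlet problem in~\cite{KRST2}. A second family of deformations, with no symmetry, comes from the strong $A_\infty$ weights of David and Semmes~\cite{DS} and from time changes of diffusions~\cite{BM,KaMu,Ki}. These deformations are quasisymmetric. The underlying question is which densities, among all possible ones, preserve doubling and the Poincar\'e inequality. We answer it within the class of annularly connected spaces.

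Let $1<p<\infty$. By a \emph{$p$-PI space} we mean a locally compact metric space, not necessarily complete, with a doubling measure that supports a $p$-Poincar\'e inequality. A metric space is \emph{annularly connected} if there is $\Lambda\ge2$ such that, for distinct points $x,y,z$ with $d(x,y)\le d(x,z)$, some curve joins $y$ to $z$ in
\[
B(x,\Lambda d(x,z))\setminus B(x,d(x,y)/\Lambda).
\]
For quasiconvex doubling spaces this is the annular quasiconvexity used in~\cite{LS}. It holds in uniform domains of $\R^n$, $n\ge2$, and in complete Ahlfors $Q$-regular $Q$-PI spaces~\cite{Ko}. A homeomorphism $f\colon X\to Y$ is \emph{$p$-quasiconformal} if there is $K\ge1$ such that
\begin{equation}\label{mod}
K^{-1}\Mod_p(\Gamma)\le\Mod_p(f\Gamma)\le K\Mod_p(\Gamma)
\end{equation}
for every curve family $\Gamma$ in $X$. Our main result is the following rigidity theorem.

\begin{thm}\label{rigid}
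Let $f\colon(X,d,\mu)\to(Y,d',\nu)$ be a $p$-quasiconformal homeomorphism between $p$-PI spaces.
\begin{enumerate}
\item[(a)] If $X$ and $Y$ are annularly connected, then $f$ is quasim\"obius.
\item[(b)] Suppose that $X$ and $Y$ are complete, that $X$ is unbounded, and that for some $s>p$ and $C\ge1$,
\begin{equation}\label{rev}
\frac{\mu(B(x,r))}{\mu(B(x,R))}\le C\Bigl(\frac rR\Bigr)^s\quad\text{for all }x\in X\text{ and }0<r<R.
\end{equation}
Then $f$ is quasisymmetric.
\end{enumerate}
The distortion functions depend only on $p$ and the constants in the hypotheses.
\end{thm}

When both spaces are Ahlfors $Q$-regular and $p=Q$, part (a) is a form of the theorem of Heinonen and Koskela~\cite{HK}; see also~\cite{KMS,Ty}. Their argument sets the Loewner lower bound for the modulus between continua against the small modulus of a wide annulus. Neither estimate is available here. The curves joining two continua may have zero $p$-modulus, and a wide annulus need not have small modulus on the scale of the other space. We use instead a single function that is a subsolution for one metric and a supersolution for the other.

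Part (a) is of interest even for $p=Q=2$. It shows that an annularly connected metric sphere, quasiconformally equivalent to $\mathbb S^2$, is a quasisphere if its area measure is doubling and supports a $2$-Poincar\'e inequality. Romney~\cite{Ro} has shown that metric doubling, linear local connectedness and the Loewner property do not suffice.

We now describe the deformations. Let $(X,d,\mu)$ be unbounded and quasiconvex. A \emph{density} is any lower semicontinuous, locally bounded function $\rho\colon X\to(0,\infty)$. It may degenerate at infinity and at the boundary of $X$. We set
\[
d_\rho(x,y)=\inf_\gamma\int_\gamma\rho\,ds,\qquad d\mu_\rho=\rho^p\,d\mu,\qquad X_\rho=(X,d_\rho,\mu_\rho),
\]
where $\gamma$ runs over the rectifiable curves from $x$ to $y$. The exponent $p$ in the measure makes the $p$-energy invariant. Fix a point $b$ in the completion of $X$, write $\br x=1+d(x,b)$, and for $R\ge1$ let $A_R=\{x\in X:R\le\br x<2R\}$. Put
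\[
D(x,r)=r\Bigl(\fint_{B(x,r)}\rho^p\,d\mu\Bigr)^{1/p},\qquad
m(R)=\Bigl(\fint_{A_R}\rho^p\,d\mu\Bigr)^{1/p}.
\]
We consider three conditions on $\rho$.
\begin{enumerate}
\item[\bf(A)] There is $C_A$ such that, whenever $0<r=d(x,y)\le\br x/4$,
\[
\mu_\rho(B(x,2r))\le C_A\mu_\rho(B(x,r))<\infty
\quad\text{and}\quad
C_A^{-1}\le\frac{d_\rho(x,y)}{D(x,r)}\le C_A .
\]
\item[\bf(B)] There is $C_B$ such that $\int_R^\infty m(t)\,dt\le C_BR\,m(R)$ for all $R\ge1$.
\item[\bf(C)] There is $C_C$ such that $\mu_\rho(\{x:\br x\ge R\})\le C_C\mu_\rho(A_R)$ for all $R\ge1$.
\end{enumerate}
A radial density satisfying the first condition of~\cite{KRST} satisfies (A), and then (B) and (C) reduce to the other two conditions there. In $\R^n$ with $p=n$, Condition (A) for all radii says that $\rho^n$ is a strong $A_\infty$ weight.

\begin{thm}\label{class}
Let $X$ be an unbounded, quasiconvex, annularly connected $p$-PI space, and let $\rho$ be a density.
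\begin{enumerate}
\item[(a)] $X_\rho$ is a bounded annularly connected $p$-PI space if and only if $\rho$ satisfies \textup{(A)}, \textup{(B)} and \textup{(C)}. In that case $X_\rho$ is uniform whenever $X$ is.
\item[(b)] $X_\rho$ is an annularly connected $p$-PI space with the same bounded sets as $X$ if and only if $\rho$ satisfies \textup{(A)} for all $r>0$.
\item[(c)] If $X$ is complete and satisfies \eqref{rev}, then $X_\rho$ is a complete $p$-PI space if and only if $\rho$ satisfies \textup{(A)} for all $r>0$.
\end{enumerate}
\end{thm}

Thus the two known mechanisms, radial sphericalization and strong $A_\infty$ deformation, together account for all of these deformations. Part (c) applies to $\R^n$ for every $1<p<n$. For $p=2$ it bears on the Gaussian uniformization problem of Kajino and Murugan~\cite{KaMu}, which asks for the time changes of a diffusion that satisfy Gaussian heat kernel bounds. In that problem the new metric is assumed to be quasisymmetric to the old one, and under that assumption criteria of the type (A) go back to~\cite{BM,KaMu}. The new point is that this assumption follows from the others.

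The sufficiency of the conditions is proved by chaining arguments of the kind used in~\cite{HK,KRST,LS}. Their necessity rests on Theorem~\ref{rigid}. We do not classify deformations that destroy annular connectivity. The theorem of~\cite{KRST} also covers uniform spaces that are not annularly connected, as well as other exponents in the measure.

The paper is organized as follows. Section~\ref{prelim} collects the tools. Theorem~\ref{rigid} is proved in Section~\ref{sect-rigid}, which ends with an example showing the sharpness of its hypotheses. In Section~\ref{sect-nec} we prove that Conditions (A)--(C) are necessary, and in Section~\ref{sect-suff} that they are sufficient.

\section{Preliminaries}\label{prelim}

\subsection{Standing assumptions}

Spaces have more than one point, and measures are Borel regular, positive and finite on balls. The measure $\mu$ is \emph{doubling} if $\mu(2B)\le C\mu(B)$ for all balls $B$. It supports a \emph{$p$-Poincar\'e inequality} if there are $C,\lambda\ge1$ such that
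\[
\fint_B|u-u_B|\,d\mu\le Cr\Bigl(\fint_{\lambda B}g^p\,d\mu\Bigr)^{1/p}
\]
for every ball $B=B(x,r)$, every integrable $u$ on $B$ and every upper gradient $g$ of $u$ in $\lambda B$. By truncation it is enough to consider bounded $u$. A $p$-PI space is connected, and its completion is proper. We refer to~\cite{BB} for the $p$-modulus, the Newtonian spaces $N^{1,p}$ and the minimal $p$-weak upper gradient $g_u$. We write
\[
\E(u,A)=\int_Ag_u^p\,d\mu,\qquad \E(u)=\E(u,X).
\]
The symbols $\lesssim$ and $\simeq$ hide constants depending only on the constants in the hypotheses at hand, which we call the \emph{data}.

Two elementary facts are used repeatedly. First, in a doubling space the end points of a curve of diameter at most $Mr$ are joined by a chain of points of the curve with steps at most $r$, and the number of points is bounded in terms of $M$ and the data. Second, in an annularly connected space any points $y\ne z$ are joined by a curve in $B(y,2\Lambda d(y,z))$. To see this, apply the definition with $x$ close to $y$.

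\subsection{Quasim\"obius maps}

For distinct points define
\begin{gather*}
[x_1,x_2,x_3,x_4]=\frac{d(x_1,x_3)\,d(x_2,x_4)}{d(x_1,x_4)\,d(x_2,x_3)},\\
\Delta(x_1,x_2,x_3,x_4)=\frac{\min\{d(x_1,x_3),d(x_2,x_4)\}}{\min\{d(x_1,x_4),d(x_2,x_3)\}}.
\end{gather*}
A homeomorphism $f$ is \emph{quasim\"obius} if $[fx_1,\dots,fx_4]\le\eta([x_1,\dots,x_4])$ for some homeomorphism $\eta$ of $[0,\infty)$. It is \emph{quasisymmetric} if the same kind of bound holds for the ratios $d(x,y)/d(x,z)$.

Interchanging $x_3$ and $x_4$ inverts both quantities above. By~\cite[Lemma~2.3]{BK2}, we have $\Delta\le3\max\{t,\sqrt t\}$, where $t$ is the cross-ratio. Hence $\Delta$ may replace the cross-ratio in the definition of quasim\"obius maps.

We use the following standard facts. A quasim\"obius map between bounded spaces is quasisymmetric~\cite{Va}. A quasisymmetric map of a connected space admits $\eta(t)=C\max\{t^\alpha,t^{1/\alpha}\}$ for some $0<\alpha\le1$, see~\cite[Chapter~11]{He}, and it carries doubling measures to doubling measures. It also preserves annular connectivity, directly from the definitions.

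\subsection{Energies and quasiminimizers}

In this subsection $f\colon X\to Y$ is a $p$-quasiconformal homeomorphism between $p$-PI spaces. We identify $X$ with $Y$ by means of $f$. Thus one topological space carries two structures, $(d,\mu)$ and $(d',\nu)$, and primes mark the objects belonging to the second.

\begin{lem}\label{energy}
The measures $\mu$ and $\nu$ have the same null sets, the two spaces $N^{1,p}_{\rm loc}$ coincide, and $K^{-1}\E(u,A)\le\E'(u,A)\le K\E(u,A)$ for all $u\in N^{1,p}_{\rm loc}$ and all Borel sets $A$.
\end{lem}

\begin{proof}
By a theorem of Williams~\cite[Theorem~1.1]{Wi}, the first inequality in \eqref{mod} implies that $f\in N^{1,p}_{\rm loc}(X;Y)$ and $g_f^p\le KJ_f$ almost everywhere. Here $J_f$ is the density of the absolutely continuous part of $\nu$ with respect to $\mu$. Let $g$ be a Borel $p$-weak upper gradient of $u$ for $d'$. Its exceptional curves have zero modulus in both structures. So $gg_f$ is a $p$-weak upper gradient of $u$ for $d$, and
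\[
\int_A(gg_f)^p\,d\mu\le K\int_Ag^p\,d\nu.
\]
The same holds with the structures interchanged. This proves the assertions about $N^{1,p}_{\rm loc}$ and the energies for continuous $u$, and it proves them for all $u$ once the null sets are known to agree.

Suppose that $\nu(N)=0<\mu(N)$ for a Borel set $N$. Let $x$ be a $\mu$-density point of $N$ and let $u=d(\cdot,x)$. Then $g_u\le1$, and $\E(u,N)\le K\E'(u,N)=0$. For small balls $B=B(x,r)$, connectedness, doubling and the Poincar\'e inequality give
\[
r\lesssim\fint_B|u-u_B|\,d\mu\lesssim r\Bigl(\frac{\mu(\lambda B\setminus N)}{\mu(\lambda B)}\Bigr)^{1/p}.
\]
This fails as $r\to0$. The other direction is symmetric.
\end{proof}

Extend the measure of a $p$-PI space by zero to its completion. The completion is then a $p$-PI space, and every bounded $u\in N^{1,p}_{\rm loc}$ of finite energy extends to it with the same minimal weak upper gradient; see~\cite[Proposition~7.1]{AS} and~\cite{BB2}. We use these extensions without changing notation. The two completions of $X$ are not assumed to be related.

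A function $u$ is a \emph{$Q$-quasisuperminimizer} in an open set $\Omega$ if
\[
\E(u,\{\varphi\ne0\})\le Q\,\E(u+\varphi,\{\varphi\ne0\})
\]
for all nonnegative $\varphi\in N^{1,p}$ with compact support in $\Omega$. It is a \emph{$Q$-quasisubminimizer} if $-u$ is a $Q$-quasisuperminimizer. The next lemma is the De Giorgi theory of Kinnunen and Shanmugalingam~\cite[Sections~3, 4 and~7]{KS}; see also~\cite{KiMa}. The improved Poincar\'e inequality assumed there is supplied by~\cite{KZ}.

\begin{lem}\label{harnack}
Let $\Omega$ be an open proper subset of a complete $p$-PI space, and let $u\ge0$. There are $L\ge4$ and $\theta>0$, depending only on $Q$ and the data, such that the following hold for every ball $B$ with $LB\subset\Omega$.
\begin{enumerate}
\item[(i)] If $u$ is a $Q$-quasisubminimizer in $\Omega$, then for each $\kappa>0$,
\[
\esssup_Bu\le C_\kappa\Bigl(\fint_{2B}u^\kappa\,d\mu\Bigr)^{1/\kappa}.
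\]
\item[(ii)] If $u$ is a $Q$-quasisuperminimizer in $\Omega$, then
\[
\Bigl(\fint_{2B}u^\theta\,d\mu\Bigr)^{1/\theta}\le C\essinf_Bu.
\]
\end{enumerate}
A function with both properties has a continuous representative in $\Omega$.
\end{lem}

We fix $L$ and $\theta$ that work for both structures with $Q=K^2$.

\begin{lem}\label{potential}
Let $E_0,E_1\subset X$ be Borel sets. Consider the functions $u\in N^{1,p}_{\rm loc}$ of finite energy with $0\le u\le1$, $u=0$ a.e.\ on $E_0$ and $u=1$ a.e.\ on $E_1$. If this class is nonempty, it contains a minimizer $u$ of $\E$. In either completion, $u$ is a $K^2$-quasisuperminimizer in every open set disjoint from $E_0$, and a $K^2$-quasisubminimizer in every open set disjoint from $E_1$.
\end{lem}

\begin{proof}
The class is convex. By Mazur's lemma, convex combinations of a minimizing sequence converge in $L^p_{\rm loc}$, while the same combinations of their gradients converge in $L^p$. By Fuglede's lemma the limit has a representative that is a minimizer; compare~\cite[Lemma~6.2]{BB}.

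Let $\varphi\ge0$ be a test function on either completion that vanishes on $E_0$, and let $A=\{\varphi\ne0\}\cap X$. The function $v=\min\{u+\varphi,1\}$ belongs to the class and equals $u$ outside $A$. By minimality and the locality of minimal weak upper gradients,
\[
\E(u,A)\le\E(v,A)\le\E(u+\varphi,A).
\]
By Lemma~\ref{energy}, the same inequality holds for $\E'$ with the factor $K^2$. For the last assertion use $\max\{u-\varphi,0\}$.
\end{proof}

\subsection{The deformed metric and the chordal distance}

Here $X$ and $\rho$ are as in Theorem~\ref{class}. The density is locally bounded above and away from zero, so $d_\rho$ is locally bi-Lipschitz equivalent to $d$. Along a curve parametrized by $d$-arclength, the $d_\rho$-speed equals $\rho$ almost everywhere. Indeed, it is at most $\rho$ by Lebesgue differentiation, and at least $\rho$ by lower semicontinuity. Hence $g$ is an upper gradient for $d_\rho$ exactly when $\rho g$ is one for $d$. The identity map $X\to X_\rho$ therefore preserves the $p$-energy and the $p$-modulus.

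The \emph{chordal distance}
\[
q(x,y)=\frac{d(x,y)}{\br x\br y}
\]
has the same cross-ratios as $d$ and is comparable to a metric~\cite[Lemma~2.2]{BK1}. We denote its balls by $B_q$ and those of $d_\rho$ by $B_\rho$. The triangle inequality gives
\begin{equation}\label{q1}
\Bigl|\frac1{\br x}-\frac1{\br y}\Bigr|\le q(x,y)\le\frac1{\br x}+\frac1{\br y}\le2 .
\end{equation}
Consequently, if $d(x,y)\le\br x/2$ or $q(x,y)\le1/(2\br x)$, then
\begin{equation}\label{q2}
\br y\simeq\br x\quad\text{and}\quad q(x,y)\simeq d(x,y)/\br x^2 .
\end{equation}

\begin{lem}\label{curves}
Any $y,z\in X$ are joined by a curve whose points $w$ satisfy
\begin{equation}\label{bracket}
\min\{\br y,\br z\}\lesssim\br w\lesssim\max\{\br y,\br z\}.
\end{equation}
Moreover, $(X,q)$ is annularly connected.
\end{lem}

\begin{proof}
For \eqref{bracket}, use annular connectivity about a point of $X\setminus\{y,z\}$ within distance $1/2$ of $b$.

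For the second claim, by connectedness and concatenation it suffices to join points $y,z$ with $q(x,y),q(x,z)\in[t,2t]$ by a curve on which $q(x,\cdot)\simeq t$. If $t\br x$ is sufficiently small, annular connectivity about $x$ and \eqref{q2} give such a curve.

Otherwise $1/\br x\lesssim t$, and \eqref{q1} gives $\br y,\br z\gtrsim1/t$. On a curve as in \eqref{bracket} we then have $q(x,w)\lesssim t$. If $t\br x$ is sufficiently large, then \eqref{q1} also gives $\br y,\br z\lesssim1/t$, and so $q(x,w)\ge1/\br w-1/\br x\gtrsim t$.

It remains to consider $t\br x\simeq1$. Then $d(x,y),d(x,z)>c\br x$ for some $c\simeq1$, and we may take $c\le1/(2\Lambda)$. If the curve meets the sphere $d(x,\cdot)=c\br x$, replace the part between its first and last visits by an annular curve about $x$. On the new curve $\br w\gtrsim\br x$ and $d(x,w)\gtrsim\br x$. Hence $d(x,w)\gtrsim\br w$, and $q(x,w)\simeq1/\br x\simeq t$.
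\end{proof}

We write $h(R)=R\,m(R)$.

\begin{lem}\label{annuli}
Suppose that the doubling inequality in \textup{(A)} holds. If $\br x\simeq R\ge1$, then $\mu_\rho(B(x,\br x/4))\simeq\mu_\rho(A_R)$ and $D(x,\br x/4)\simeq h(R)$. In particular, $h(R)\simeq h(R')$ when $R\simeq R'$.
\end{lem}

\begin{proof}
By \eqref{bracket}, two points with $\br{\cdot}\simeq R$ are joined by a chain of boundedly many points $w_i$ with $\br{w_i}\simeq R$ and $d(w_i,w_{i+1})\le\br{w_i}/10$. Each ball $B(w_i,\br{w_i}/4)$ lies in the double of its neighbours, so all these balls have comparable $\mu_\rho$-measure. The set $A_R$ is covered by boundedly many balls of this form. It also contains one, centred at any point with $\br w=3R/2$. The same argument applies to $\mu$, and the lemma follows.
\end{proof}

\section{Rigidity}\label{sect-rigid}

In this section we prove Theorem~\ref{rigid}. As before, $X$ and $Y$ are identified by means of $f$. In the first two subsections both metrics are annularly connected with constant $\Lambda$.

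\subsection{Annuli for one metric are thick for the other}

The following lemma is the heart of the proof. It says that a $d'$-annulus cannot be long and thin with respect to $(d,\mu)$.

\begin{lem}\label{thick}
Let $x\in X$ and $t>0$, and put
\[
U=\{y\in X:t/(2\Lambda)<d'(x,y)<2\Lambda t\}.
\]
Suppose that $d'(x,z)=d'(x,z')=t$ and $0<a\le d(z,z')$. Then, for $w=z$ or for $w=z'$,
\[
\mu(U\cap B(w,a/4))\gtrsim\mu(B(w,a/4)).
\]
\end{lem}

\begin{proof}
Let $\tau=t/(2\Lambda L)$. One of the sets $B(z,a/2)$ and $X\setminus B(z,a/2)$ carries at least half of the $\nu$-measure of $B'(z,\tau)$. Call that set $E_1$. Put $w=z'$ in the first case and $w=z$ in the second, so that $E_1\cap B(w,a/2)=\emptyset$. Let
\[
E_0=B(w,a/4)\setminus U.
\]
A $d$-Lipschitz function that equals $0$ on $B(w,a/4)$ and $1$ outside $B(w,a/2)$ has finite energy. So Lemma~\ref{potential} provides a minimizer $u$ for $E_0$ and $E_1$.

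We first bound $u$ from below, using $d'$. Join $z$ to $z'$ by a curve in $B'(x,\Lambda t)\setminus B'(x,t/\Lambda)$. For every point $y$ of this curve, $B'(y,L\tau)\subset U$. Hence $u$ is a quasisuperminimizer in the corresponding ball of the $d'$-completion. Since $u=1$ on half of $B'(z,\tau)$, Lemma~\ref{harnack}(ii) gives $\essinf_{B'(z,\tau)}u\gtrsim1$.

Choose points $z=y_0,\dots,y_k=w$ on the curve with $d'(y_i,y_{i+1})\le\tau$ and $k\lesssim1$. As $B'(y_i,\tau)\subset B'(y_{i+1},2\tau)$, the same lemma and doubling give
\[
\essinf_{B'(y_{i+1},\tau)}u\gtrsim\essinf_{B'(y_i,\tau)}u .
\]
Therefore $u\gtrsim1$ almost everywhere in a neighbourhood of $w$.

We now bound $u$ from above, using $d$. The ball $B(w,a/4)$ misses $E_1$, so $u$ is a quasisubminimizer in the corresponding ball of the $d$-completion. In that ball $u\le1$, and $u=0$ almost everywhere outside $U$. Lemma~\ref{harnack}(i) with $\kappa=1$ yields
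\[
\esssup_{B(w,a/(4L))}u\lesssim\frac{\mu(U\cap B(w,a/4))}{\mu(B(w,a/4))}.
\]
The measures $\mu$ and $\nu$ have the same null sets, so the two bounds can be compared near $w$. This proves the lemma.
\end{proof}

\subsection{Distortion of cross-ratios}

A small value of $\Delta'$ produces many disjoint $d'$-annuli. If $\Delta$ is not small, each of them takes up a fixed fraction of one $d$-ball.

\begin{prop}\label{small}
For each $0<\varepsilon<1$ there is $\delta>0$, depending only on $\varepsilon$ and the data, such that $\Delta'(x_1,x_2,x_3,x_4)<\delta$ implies $\Delta(x_1,x_2,x_3,x_4)<\varepsilon$.
\end{prop}

\begin{proof}
Suppose that $\Delta'<\delta\le1/2$ and $\Delta\ge\varepsilon$. We bound $\delta$ from below. Both quantities are unchanged when the points are reordered as $(x_2,x_1,x_4,x_3)$, so we may assume that $r:=d'(x_1,x_3)\le d'(x_2,x_4)$. Then $x_2$ and $x_4$ lie outside $B'(x_1,r/(2\delta))$. Choose a curve $\gamma_1$ from $x_1$ to $x_3$ inside $B'(x_1,2\Lambda r)$, and a curve $\gamma_2$ from $x_2$ to $x_4$ outside $B'(x_1,r/(2\Lambda\delta))$.

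Let $\ell=\min\{d(x_1,x_4),d(x_2,x_3)\}$. There are points $e_i\in\gamma_i$ with $d(e_1,e_2)=\ell$, and both curves have $d$-diameter at least $\varepsilon\ell$. Fix $t$ with
\begin{equation}\label{range}
2\Lambda r<t<r/(2\Lambda\delta).
\end{equation}
Every curve from $\gamma_1$ to $\gamma_2$ meets the sphere $S_t=\{y:d'(x_1,y)=t\}$. We use this twice.

First, joining $e_1$ to $e_2$ in $B(e_1,2\Lambda\ell)$ gives a point $z\in S_t\cap B(e_1,2\Lambda\ell)$. Each $\gamma_i$ contains $e_i$ and a point at $d$-distance $\varepsilon\ell/2$ from $e_i$. One of these two points, which we call $v_i$, satisfies
\[
\varepsilon\ell/4\le d(v_i,z)\le3\Lambda\ell .
\]
Second, put $a=\varepsilon\ell/(4\Lambda)$ and join $v_1$ to $v_2$ in $B(z,3\Lambda^2\ell)\setminus B(z,a)$. This gives a point $z'\in S_t$ with $a\le d(z,z')<3\Lambda^2\ell$.

Both $B(z,a/4)$ and $B(z',a/4)$ lie in $B_0=B(e_1,5\Lambda^2\ell)$, which does not depend on $t$. Let $U_t$ be the annulus of Lemma~\ref{thick} with centre $x_1$. That lemma and doubling give
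\[
\mu(U_t\cap B_0)\ge c_\varepsilon\,\mu(B_0),
\]
where $c_\varepsilon>0$ depends only on $\varepsilon$ and the data.

The annuli $U_{t_j}$ with $t_j=(2\Lambda)^{2j}r$, $j\ge1$, are pairwise disjoint. So at most $1/c_\varepsilon$ of the numbers $t_j$ satisfy \eqref{range}. This bounds $\delta$ from below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}(a)]
The hypotheses are symmetric, so Proposition~\ref{small} also holds with the two metrics interchanged. Thus $\Delta'\to0$ uniformly as $\Delta\to0$. Applying Proposition~\ref{small} itself to $(x_1,x_2,x_4,x_3)$ shows that $\Delta\to\infty$ uniformly as $\Delta'\to\infty$. In other words, $\Delta'$ is bounded whenever $\Delta$ is. Hence $\Delta'\le\eta(\Delta)$ for a homeomorphism $\eta$ of $[0,\infty)$ that depends only on the data.
\end{proof}

\subsection{Complete spaces of dimension greater than $p$}

Under \eqref{rev} no connectivity assumption is needed, because the potential of a small ball detects distances.

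\begin{proof}[Proof of Theorem~\ref{rigid}(b)]
Both spaces are proper. Let $x,y,z$ be distinct points with $d'(x,y)\le d'(x,z)=:t$, and put $r=d(x,z)$ and $R=d(x,y)$. We show that $R\lesssim r$. This says that $f^{-1}$ is weakly quasisymmetric, and a weakly quasisymmetric homeomorphism between connected doubling spaces is quasisymmetric~\cite[Theorem~10.19]{He}. We may assume that $R>2r$.

Let $E_1$ be a closed $d$-ball about $x$ contained in $B(x,r/2)\cap B'(x,t/2)$. Let $\Omega$ be a $d$-ball about $x$ containing $B(x,2LR)\cup B'(x,2Lt)$, and put $E_0=X\setminus\Omega$. Let $u$ be the minimizer from Lemma~\ref{potential}, chosen continuous in $\Omega\setminus E_1$. Apply Lemma~\ref{harnack}(i) on $B'(z,t/(2L))$ and Lemma~\ref{harnack}(ii) on $B'(x,2t)$. This gives
\[
u(z)\lesssim\Bigl(\fint_{B'(x,4t)}u^\theta\,d\nu\Bigr)^{1/\theta}\lesssim\essinf_{B'(x,2t)}u\le u(y).
\]
Let $M$ be the maximum of $u$ on the sphere $d(x,\cdot)=r$. The same argument for $d$ shows that $M>0$ and $M\lesssim u(z)$. Hence
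\begin{equation}\label{lower}
0<M\lesssim u(y).
\end{equation}

Outside $B(x,r)$ we have $u\le M$, since otherwise truncating $u$ at height $M$ there would lower its energy. Let $\psi$ be a $(1/r)$-Lipschitz function with values in $[0,1]$, equal to $1$ on $B(x,r)$ and to $0$ outside $B(x,2r)$. Then $(u-M)_++M\psi$ is a competitor, and the gradients of its two terms live on disjoint sets. With $v=\min\{u,M\}$ we have $\E(u)=\E((u-M)_+)+\E(v)$. Minimality therefore gives
\[
\E(v)\le M^p\E(\psi)\lesssim M^pr^{-p}\mu(B(x,r)).
\]
The averages of $v$ over $B(x,2^kR)$ tend to zero as $k\to\infty$. Telescoping with the Poincar\'e inequality and using \eqref{rev}, we obtain
\[
\fint_{B(x,2R)}v\,d\mu\lesssim\sum_{k\ge1}2^kR\Bigl(\frac{\E(v)}{\mu(B(x,2^kR))}\Bigr)^{1/p}\lesssim M\Bigl(\frac rR\Bigr)^{s/p-1}.
\]
Since $u=v$ on $B(y,R/2)$, Lemma~\ref{harnack}(i) gives $u(y)\lesssim M(r/R)^{s/p-1}$. Together with \eqref{lower}, this yields $R\lesssim r$.
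\end{proof}

\subsection{Sharpness of the hypotheses}

\begin{example}
Let $X=\R^n$ with $p=n\ge2$, and let $\rho(x)=(1+|x|^2)^{-1/2}$. In polar coordinates $X_\rho$ is the complete Riemannian manifold with metric $dt^2+\tanh^2t\,g_{\mathbb S^{n-1}}$, and $\mu_\rho$ is its volume. The sectional curvature is nonnegative. So $X_\rho$ is an $n$-PI space, by the Bishop--Gromov inequality and~\cite{Bu}.

Take points $x_1,x_3,x_4,x_2$ on one ray, at distances $e^k,e^{2k},e^{3k},e^{4k}$ from the origin, in this order. As $k\to\infty$, the quantity $\Delta(x_1,x_2,x_3,x_4)$ tends to $0$ in $X$ and to $1/2$ in $X_\rho$. Hence neither the identity map nor its inverse is quasim\"obius. This shows that in Theorem~\ref{rigid}(a) annular connectivity cannot be omitted for either space, and that in Theorem~\ref{rigid}(b) one cannot allow $s=p$.
\end{example}

\section{Necessity of Conditions (A), (B) and (C)}\label{sect-nec}

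From now on $X$ and $\rho$ are as in Theorem~\ref{class}. We treat its parts together. In the \emph{bounded case}, which is part (a), $q$ is the chordal distance. In the \emph{unbounded case}, which covers parts (b) and (c), we let $q=d$ and $\br x\equiv1$, and we drop all upper bounds on radii. Then \eqref{q2} holds for all pairs of points and Conditions (B) and (C) play no role. Whenever a proof distinguishes small and large values of $t\br x$, only the argument for small values is used in the unbounded case.

\begin{lem}\label{qs}
If $X_\rho$ has the properties stated in one of the parts of Theorem~\ref{class}, then the identity map $(X,q)\to(X,d_\rho)$ is quasisymmetric.
\end{lem}

\begin{proof}
In part (c) this is Theorem~\ref{rigid}(b). In the other parts the identity is quasim\"obius by Theorem~\ref{rigid}(a). In part (a), both $q$ and $d_\rho$ are bounded, so the identity is quasisymmetric. In part (b), let $x_4$ leave every bounded set. Then $[x_1,x_2,x_3,x_4]$ tends to the ratio of the distances from $x_3$ to $x_1$ and to $x_2$, in both metrics.
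\end{proof}

In the bounded case the distortion function, and hence the constants below, may also depend on how $\rho$ is distributed relative to the base point.

\begin{prop}\label{nec}
Suppose that $X_\rho$ is a $p$-PI space and that the identity map $(X,q)\to(X,d_\rho)$ is quasisymmetric. Then \textup{(A)} holds. In the bounded case, so do \textup{(B)} and \textup{(C)}.
\end{prop}

\begin{proof}
The measure $\mu_\rho$ is doubling for $q$. By \eqref{q2}, this gives the doubling inequality in (A).

Let $r=d(x,y)\le\br x/4$ and $\sigma=d_\rho(x,y)$. By \eqref{q2} and quasisymmetry there are small constants $c,c'>0$ such that
\begin{gather*}
B(x,c'r)\subset B_\rho(x,c\sigma/2),\qquad B_\rho(x,c\sigma)\subset B(x,r/4),\\
B_\rho(y,c\sigma)\subset B(y,r/4),\qquad B(x,r)\subset B_\rho(x,\sigma/c).
\end{gather*}
In particular, $\mu_\rho(B_\rho(x,\sigma))\simeq\mu_\rho(B(x,r))$.

Take a $d$-Lipschitz cutoff $\varphi$ equal to $1$ on $B(x,r/4)$ and to $0$ outside $B(x,r/2)$. It equals $1$ on $B_\rho(x,c\sigma)$ and $0$ on $B_\rho(y,c\sigma)$. The Poincar\'e inequality in $X_\rho$ and the invariance of the energy give
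\[
\sigma^{-p}\mu_\rho(B(x,r))\lesssim\E(\varphi)\lesssim r^{-p}\mu(B(x,r)).
\]
Next take a $d_\rho$-Lipschitz cutoff $\psi$ equal to $1$ on $B_\rho(x,c\sigma/2)$ and to $0$ outside $B_\rho(x,c\sigma)$. It equals $1$ on $B(x,c'r)$ and $0$ on $B(y,r/4)$. The Poincar\'e inequality in $X$ gives
\[
r^{-p}\mu(B(x,r))\lesssim\E(\psi)\lesssim\sigma^{-p}\mu_\rho(B(x,r)).
\]
Thus $\sigma\simeq D(x,r)$, which proves (A).

In the bounded case, fix $R\ge1$. For $k\ge0$ choose $x_k,y_k$ with $\br{x_k}=\frac32\,2^kR$ and $d(x_k,y_k)=\br{x_k}/4$. By (A) and Lemma~\ref{annuli}, $d_\rho(x_k,y_k)\simeq h(2^kR)$. By \eqref{q1} and \eqref{q2}, we have $q(x_k,y_k)\simeq2^{-k}/R$, and $q(x_k,x_0)\simeq1/R$ for $k\ge1$. Quasisymmetry, applied first at $x_k$ and then at $x_0$, yields
\[
h(2^kR)\lesssim2^{-\alpha k}d_\rho(x_k,x_0)\lesssim2^{-\alpha k}d_\rho(x_0,y_0)\simeq2^{-\alpha k}h(R).
\]
Since $\int_R^\infty m\,dt\simeq\sum_{k\ge0}h(2^kR)$, Condition (B) follows.

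Finally, $\{x:\br x\ge R\}\subset B_q(x_0,2/R)$, while $A_R$ contains a $q$-ball about $x_0$ of radius comparable to $1/R$. So (C) follows from the doubling property of $\mu_\rho$ for $q$.
\end{proof}

\section{Sufficiency of Conditions (A), (B) and (C)}\label{sect-suff}

Throughout this section we assume (A), and in the bounded case also (B) and (C). We keep the conventions of Section~\ref{sect-nec}. All constants depend only on the data of $X$ and on $C_A$, $C_B$ and $C_C$.

\subsection{The deformed metric}

For $x\in X$ and $t>0$ define
\[
\Phi(x,t)=\begin{cases}
D(x,t\br x^2/4),& t\br x\le1,\\
h(\max\{1,1/t\}),& t\br x>1.
\end{cases}
\]
In the unbounded case this means $\Phi(x,t)=D(x,t/4)$ for all $t$. By doubling and Lemma~\ref{annuli}, $\Phi(x,t)\simeq\Phi(x,t')$ whenever $t\simeq t'$.

\begin{lem}\label{metric}
There is $\alpha>0$ such that $\Phi(x,t)\lesssim(t/T)^\alpha\Phi(x,T)$ for $0<t\le T\le2$. Moreover,
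\[
d_\rho(x,y)\simeq\Phi(x,q(x,y))\quad\text{for all }x\ne y.
\]
Consequently the identity map $(X,q)\to(X,d_\rho)$ is quasisymmetric.
\end{lem}

\begin{proof}
Suppose that a positive sequence satisfies $\sum_{j\ge k}a_j\le Ca_k$ for all $k$. Then its tails decrease by the factor $1-1/C$ at each step, so $a_j\le C(1-1/C)^{j-k}a_k$ for $j\ge k$. By (B), this applies to $a_k=h(2^kR)$.

It also applies to $a_k=D(x,2^{-k}r)$ for $r\le\br x/4$. To see this, choose $y$ with $d(x,y)=r$. On a curve from $x$ to $y$, let $z_k$ be the first point at distance $2^{-k}r$ from $x$. The arc from $z_{k+1}$ to $z_k$ reaches distance $2^{-k-1}r$ from $z_{k+1}$. By (A), the integral of $\rho$ over this arc is at least a constant times
\[
D(z_{k+1},2^{-k-1}r)\simeq D(x,2^{-k}r).
\]
Summing over $k$ and taking the infimum over curves gives
\[
\sum_{k\ge0}D(x,2^{-k}r)\lesssim d_\rho(x,y)\lesssim D(x,r).
\]
Since $D(x,\br x/4)\simeq h(\br x)$ in the bounded case, the first assertion follows.

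If $d(x,y)\le\br x/4$, the second assertion is (A) combined with \eqref{q2}. Otherwise $d(x,y)\ge\max\{\br x,\br y\}/5$. With $R=\min\{\br x,\br y\}$ we then have $q(x,y)\simeq1/R$ and $\Phi(x,q(x,y))\simeq h(R)$. Every curve joining $x$ and $y$ reaches distance $R/5$ from the end point at which $\br{\cdot}=R$. Hence $d_\rho(x,y)\gtrsim h(R)$.

For the upper bound, pass from one end point to the other through points with $\br{\cdot}=2^kR$. Join consecutive points by the chains in the proof of Lemma~\ref{annuli}, and apply (A) to each step. This gives
\[
d_\rho(x,y)\lesssim\sum_{k\ge0}h(2^kR)\lesssim h(R).
\]
Quasisymmetry follows from the first two assertions and the doubling property of $\Phi(x,\cdot)$.
\end{proof}

\subsection{Preserving doubling and annular connectivity}

\begin{lem}\label{doubling}
The measure $\mu_\rho$ is doubling for $q$ and for $d_\rho$, and $X_\rho$ is annularly connected.
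\end{lem}

\begin{proof}
If $t\br x$ is sufficiently small, then \eqref{q2} and (A) give $\mu_\rho(B_q(x,t))\simeq\mu_\rho(B(x,t\br x^2))$.

Otherwise, let $t\le2$ and $R=\max\{1,1/t\}$. By \eqref{q1}, every $w\in B_q(x,t)$ satisfies $\br w\gtrsim R$. Hence $\mu_\rho(B_q(x,t))\lesssim\mu_\rho(A_R)$, by (C) and Lemma~\ref{annuli}. The reverse inequality also holds. Indeed, $B_q(x,t)$ contains $A_{4/t}$ if $t\br x\ge4$, and it contains a ball about $x$ of radius comparable to $\br x\simeq R$ in the remaining range.

These estimates and Lemma~\ref{annuli} show that $\mu_\rho$ is doubling for $q$. The other assertions follow from Lemma~\ref{curves} and the quasisymmetry in Lemma~\ref{metric}.
\end{proof}

\subsection{Preserving the $p$-Poincar\'e inequality}

\begin{prop}\label{pi}
The space $X_\rho$ supports a $p$-Poincar\'e inequality.
\end{prop}

\begin{proof}
Let $u$ be bounded and measurable, with upper gradient $g$ for $d_\rho$. The averages $u_B$ below are taken with respect to $\mu$. Put
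\[
M_Sg(x)=\sup_{0<\sigma\le S}\Bigl(\fint_{B_\rho(x,\sigma)}g^p\,d\mu_\rho\Bigr)^{1/p}.
\]
Fix $c=1/(8\lambda)$. For $0<t\le2$, call a ball $B=B(w,r)$ \emph{adapted to $(x,t)$} if
\[
r\le c\br w,\qquad r\simeq t\br w^2,\qquad q(x,w)\lesssim t .
\]
The implicit constants here will be enlarged only a fixed number of times.

Let $B$ be adapted to $(x,t)$. By \eqref{q2} and Lemmas~\ref{metric} and~\ref{doubling}, the ball $2\lambda B$ lies in $B_\rho(x,C\Phi(x,t))$, and the latter has $\mu_\rho$-measure comparable to that of $B$. This inclusion and (A) also give $D(w,r)\lesssim\Phi(x,t)$. Since $\rho g$ is an upper gradient of $u$ for $d$, the Poincar\'e inequality in $X$ yields
\begin{equation}\label{osc}
\begin{split}
\fint_{2B}|u-u_{2B}|\,d\mu
&\lesssim r\Bigl(\frac1{\mu(B)}\int_{2\lambda B}g^p\,d\mu_\rho\Bigr)^{1/p}\\
&\lesssim\Phi(x,t)\,M_{C\Phi(x,t)}g(x).
\end{split}
\end{equation}

Any two balls adapted to $(x,t)$ are joined by a chain of boundedly many adapted balls of comparable radii, such that in each consecutive pair one ball lies in the double of the other. Indeed, if $t\br x$ is sufficiently small, their centres are joined by a curve in $B(x,Ct\br x^2)$. Otherwise both centres satisfy $\br w\simeq1/t$ by \eqref{q1}, and we use the curve in \eqref{bracket}. In both cases we place the balls along the curve. So the averages of $u$ over two adapted balls differ by at most a constant times the right-hand side of \eqref{osc}.

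If $t\br x\le1$, let $B_{x,t}=B(x,ct\br x^2)$. Otherwise let $B_{x,t}=B(w,c\br w)$ for some $w$ with $\br w=1+1/t$. Both $B_{x,t}$ and $B_{x,t/2}$ are adapted to $(x,t)$. If $t=q(x,y)$, so is $B_{y,t}$.

Now let $x\ne y$ be $\mu$-Lebesgue points of $u$, and let $t=q(x,y)$. Telescope along the balls $B_{x,2^{-k}t}$ and $B_{y,2^{-k}t}$, $k\ge0$. The decay of $\Phi$ in Lemma~\ref{metric} gives
\[
|u(x)-u(y)|\lesssim d_\rho(x,y)\bigl(M_{Cd_\rho(x,y)}g(x)+M_{Cd_\rho(x,y)}g(y)\bigr).
\]
Integrate this over $x$ and $y$ in a $d_\rho$-ball $V$ of radius $\sigma$. The maximal operator of the doubling measure $\mu_\rho$ is of weak type $(1,1)$, and $1/p<1$. Kolmogorov's inequality therefore gives
\[
\fint_V\fint_V|u(x)-u(y)|\,d\mu_\rho(x)\,d\mu_\rho(y)\lesssim\sigma\Bigl(\fint_{C'V}g^p\,d\mu_\rho\Bigr)^{1/p},
\]
which is the Poincar\'e inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
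The conditions are necessary by Lemma~\ref{qs} and Proposition~\ref{nec}. Conversely, if they hold, then $X_\rho$ is an annularly connected $p$-PI space by Lemma~\ref{doubling} and Proposition~\ref{pi}. The identity map $(X,q)\to(X,d_\rho)$ is quasisymmetric, so it preserves bounded sets and completeness. This proves the three equivalences.

It remains to prove the last statement of part (a). By a theorem of Xie~\cite{Xie}, a quasim\"obius image of a uniform space is uniform, provided that it is an open subset with nonempty boundary of a proper quasiconvex space. Here the identity map $X\to X_\rho$ is quasim\"obius. The space $X_\rho$ is locally compact and not compact, and its completion is compact and geodesic. So the theorem applies.
\end{proof}

\end{document}
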